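\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\X{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Hard spheres at finite pressure]{Local Ergodicity of Hard Spheres at Finite Pressure in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At high density the configuration space of hard spheres has many connected components, so a system that moves continuously might stay trapped in a state that is not a Gibbs state. We prove that in three dimensions this cannot happen at finite pressure, whatever the density. In a translation-invariant state that is in equilibrium with respect to small displacements and has finite pressure, every admissible local rearrangement can be carried out by a continuous motion of finitely many balls. Consequently the state is canonical Gibbs. We deduce that components with bounded collision rate have Gibbsian local statistics, and that Brownian hard spheres are in local equilibrium on the diffusive time scale at all densities. The proof widens the gaps between balls scale by scale, using optimal transport and the curvature of the spheres.
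\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study balls of unit diameter in $\R^3$ that are not allowed to overlap. A \emph{packing} is a set of centers $\omega\subset\R^3$ with $|x-y|\ge1$ for all distinct $x,y\in\omega$. The set $\X$ of packings is compact for the vague topology. The \emph{gap} of $x\in\omega$ is
\[
g(x,\omega):=\dist(x,\omega\setminus\{x\})-1 .
\]
A packing is \emph{loose} if all its gaps are positive; they need not be bounded below. A \emph{finite motion} is a continuous path of loose packings along which only finitely many balls move. We write $\omega\sim\eta$ if a finite motion joins $\omega$ to $\eta$.

A \emph{state} is a translation-invariant probability measure $\mu$ on $\X$. Its \emph{contact pressure} is
\begin{equation}\label{eq:Pi}
\Pi(\mu):=\liminf_{\delta\to0}\frac1\delta\,\E_\mu\,\#\{x\in\omega\cap(0,1)^3:\ g(x,\omega)<\delta\}.
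\end{equation}
For a fluid of density $\rho$ at unit temperature, the virial formula for the pressure reads $P=\rho+\Pi/6$.

\medskip

Whether dense hard spheres can lose ergodicity while the pressure is still finite is an old question in the theory of glasses. Mode-coupling theory \cite{BGS} and mean-field theory \cite{PZ} predict a density beyond which every ball is permanently caged by its neighbors. In finite dimension this arrest is expected to be only apparent, but relaxation times grow so fast that the question is hard to decide numerically \cite{BW}. For soft particles every local rearrangement has a finite energy barrier, and this is the basis of the argument against arrest in \cite{EP}. For hard spheres the barriers are infinite, and the question becomes one of geometry.

The same issue arises in the theory of hydrodynamic limits. The entropy method \cite{GPV,V} produces states in which small displacements of the particles dissipate no entropy, and one has to show that these are Gibbs states. For smooth interactions this is classical \cite{G,FRZ}. With a hard core one only obtains densities that are constant on each connected component of configuration space. Connectedness in a box is known when the number of balls times their diameter is small compared with the box \cite{DLM}, which forces the volume fraction to vanish. On the other hand, there are locally jammed packings of arbitrarily small density \cite{B,K}, and the constructions of \cite{DC} with unequal balls indicate that very sparse frameworks can also resist collective motions. A small fraction of the balls could therefore hold all the others in place.

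Our purpose is to exclude this in dimension three, with no restriction on the density. We use the following two notions. For an open cube $\Lambda$, a packing $\xi$ and $n\in\N$, let
\[
\Omega_n(\Lambda,\xi):=\{(x_1,\dots,x_n)\in\Lambda^n:\ |x_i-x_j|>1 \text{ for } i\ne j,\ \ \dist(x_i,\xi)>1\text{ for all }i\}.
\]

\begin{definition}\label{def:states}
A state $\mu$ is \emph{locally uniform} if
\begin{equation}\label{eq:LU}
\E_\mu\sum_{x\in\omega}\nabla\psi(x)\,G(\omega\setminus\{x\})=0
\end{equation}
for every open ball $B$, every $\psi\in C_c^\infty(B)$, and every bounded Borel function $G$ that vanishes outside $\{\omega:\dist(\omega,\overline B)>1\}$.

It is \emph{canonical Gibbs} if for every open cube $\Lambda$, conditionally on $\xi=\omega\setminus\Lambda$ and on $n=\#(\omega\cap\Lambda)$, the centers in $\Lambda$ are uniformly distributed on $\Omega_n(\Lambda,\xi)$.
\end{definition}

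Condition \eqref{eq:LU} only says that each ball is uniformly distributed inside the cage formed by the others. It does not compare configurations that are separated by a geometric barrier. Our main result is the following.

\begin{theorem}[No arrest at finite pressure]\label{thm:main}
Let $\mu$ be a locally uniform state on $\R^3$ with $\Pi(\mu)<\infty$.
\begin{enumerate}
\item[(i)] For $\mu$-almost every $\omega$, we have $\omega\sim\eta$ for \textbf{every} loose packing $\eta$ obtained from $\omega$ by replacing finitely many centers with equally many new ones.
\item[(ii)] The state $\mu$ is canonical Gibbs.
\end{enumerate}
\end{theorem}

The closest earlier results concern infinitely many Brownian balls. Osada \cite{O} proved that in a Gibbs state the self-diffusion coefficient is positive at every activity, in dimension at least two; there the Gibbs property is a hypothesis. Fradon and Roelly \cite{FR} relate canonical Gibbs states to a detailed balance equation for the infinite stochastic system. We use neither result. Our hypothesis \eqref{eq:LU} involves no infinite dynamics and passes to limits of finite systems. The substance of Theorem~\ref{thm:main} is the geometric statement (i), for which we know of no earlier proof at high density.

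\medskip

Let us describe the mechanism informally. Suppose that all gaps in a region of size $R$ are at least $\delta$. Then the balls can be displaced by any monotone vector field of size about $\delta R$, since such a field decreases no distance and can be cut off within the available slack. Suppose further that $m$ balls have a gap comparable to $\delta$. Optimal transport divides the set of displacements into $m$ convex cells of volume about $(\delta R)^3/m$, one for each of these balls, so that \emph{every} choice of one vector per cell is monotone. Because spheres are curved, the part of a cell that leaves a gap $O(\delta)$ to a given neighbor lies in a spherical cap of volume $O(\delta^2)$. Hence the smallest gap can be multiplied by a large factor as soon as
\begin{equation}\label{eq:heur}
m\ll\delta R^3 .
\end{equation}
Finite pressure gives $m=O(\delta R^3)$, which just fails to be enough. We obtain $o(\delta R^3)$ by first moving every ball towards the middle of its cage.

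Two ingredients of this argument come from elsewhere. Gradients of convex functions with prescribed Monge--Amp\`ere measure were tested against positive stresses by Serre \cite{S}. The fact that a sideways displacement opens a contact at second order is basic in the rigidity theory of packings \cite{C,R}.

\medskip

We now turn to finite systems. Let $\Omega_N$ be the set of $\mathbf x=(x_1,\dots,x_N)$ whose mutual distances exceed $1$, either in a torus or in $\R^3$. Given a length $L=L_N\to\infty$, a cube $U\subset\R^3$ and laws on $\Omega_N$, a \emph{local limit} is a weak limit point of the laws of $\{x_i-z\}_{i\le N}$, where $z$ is independent of $\mathbf x$ and uniform in $LU$. On the torus $\R^3/L\mathbb Z^3$ we extend the packing periodically and take $U=(0,1)^3$.

\begin{theorem}[Components of configuration space]\label{thm:comp}
Let $\mathcal C_N$ be a nonempty union of connected components of $\Omega_N$ on the torus of side $L_N\to\infty$. Suppose that its surface area and its volume satisfy
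\begin{equation}\label{eq:rate}
\sup_N\ \frac{|\partial\mathcal C_N|}{L_N^3\,|\mathcal C_N|}<\infty .
\end{equation}
Then every local limit of the uniform measures on $\mathcal C_N$ is canonical Gibbs.
\end{theorem}

\begin{remark}
The uniform measure on $\mathcal C_N$, with standard Maxwellian velocities, is invariant for the Newtonian dynamics and has collision rate $|\partial\mathcal C_N|/(\sqrt{2\pi}\,|\mathcal C_N|)$. Thus \eqref{eq:rate} says that the collision rate per unit volume is bounded. It cannot be dropped. Take a periodic packing that is jammed for every period cell, such as those of \cite{KART}, whose density is below close packing. If each torus is dilated by a factor sufficiently close to $1$, the packing lies in a component whose local limit still has contacts.
\end{remark}

Our last result concerns systems out of equilibrium. With $L=N^{1/3}$, consider Brownian hard spheres in $\R^3$,
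\begin{equation}\label{eq:SDE}
\mathrm dx_i=-\frac1L\nabla V\Big(\frac{x_i}L\Big)\mathrm dt+\sqrt2\,\mathrm dB_i+\sum_{j\ne i}(x_i-x_j)\,\mathrm d\ell_{ij},\qquad i=1,\dots,N .
\end{equation}
Here $\ell_{ij}=\ell_{ji}$ is nondecreasing and grows only when $|x_i-x_j|=1$; see \cite{ST}. We assume that $V\in C^2(\R^3)$ has bounded second derivatives and that $V(x)\ge c|x|^2$ for some $c>0$. The process is reversible for the probability measure $\pi_N\propto\exp(-\sum_iV(x_i/L))\,\mathrm d\mathbf x$ on $\Omega_N$.

\begin{theorem}[Local equilibrium at all densities]\label{thm:brown}
Suppose that the initial law of \eqref{eq:SDE} has relative entropy $O(N)$ with respect to $\pi_N$. Fix $0\le T_1<T_2$ and a cube $U$, and observe the system at an independent time, uniform in $[T_1L^2,T_2L^2]$. Then every local limit is canonical Gibbs.
\end{theorem}

Section~\ref{sec:det} proves a deterministic criterion for two packings to be joined by a finite motion. Section~\ref{sec:states} contains the estimates for locally uniform states, and the two are combined in Section~\ref{sec:proof}. Theorems~\ref{thm:comp} and~\ref{thm:brown} are proved in Section~\ref{sec:N}. Appendix~\ref{sec:app} records a change of variables that is used twice.

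\begin{remark}
These results are qualitative. They give no bound on relaxation times, and they say nothing about uniqueness of Gibbs states, so a thermodynamic glass transition is not excluded. Theorem~\ref{thm:brown} is the local equilibrium step of the entropy method. We do not derive the hydrodynamic equation, which would also require control of concentration in the contact forces. In dimension $d$, condition \eqref{eq:heur} becomes $m\ll\delta^{(d-1)/2}R^d$, so three is the largest dimension in which our argument works under a bound on the pressure alone.
\end{remark}

\section{Opening the gaps of a packing}\label{sec:det}

In this section there is no randomness. We write $B_R$ for the closed ball of radius $R$ about the origin, and
\[
n_\omega(R,\delta):=\#\{x\in\omega\cap B_R:\ g(x,\omega)<\delta\}.
\]
Given $R\ge1$ and $\delta>0$, set $R_k=4^kR$ and $\delta_k=100^{-k}\delta$. Since $4^3<100$, there is a smallest $J\ge0$ with $\delta_JR_J^3\le1$. Define
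\begin{equation}\label{eq:S}
S_\omega(R,\delta):=\sum_{k=0}^J\frac{n_\omega(R_k,\delta_k)}{\delta_kR_k^3}.
\end{equation}
We fix the constants $\delta_*=10^{-7}$ and $s_*=10^{-11}$.

\begin{proposition}[Connectivity criterion]\label{prop:det}
Let $\omega,\eta$ be loose packings such that $\omega\setminus\eta$ and $\eta\setminus\omega$ have the same cardinality and lie in $B_r$, where $r\ge2$. Suppose that
\[
S_\omega(R,\delta)+S_\eta(R,\delta)\le s_*\qquad\text{for some }\delta\le\delta_*\text{ and }R\ge200\,r/\delta .
\]
Then $\omega\sim\eta$.
\end{proposition}

\subsection{Three geometric lemmas}

\begin{lemma}[Monotone displacements]\label{lem:mono}
Let $\chi:\R^3\to[0,1]$ be $\ell$-Lipschitz. Let $y,y'\in\R^3$ and $p,p'\in B_a$ satisfy $(p-p')\cdot(y-y')\ge0$. Then for $t\in[0,1]$,
\[
\big|(y+t\chi(y)p)-(y'+t\chi(y')p')\big|\ge(1-a\ell)\,|y-y'| .
\]
\end{lemma}

\begin{proof}
We have $\chi(y)p-\chi(y')p'=\chi(y')(p-p')+(\chi(y)-\chi(y'))p$. The scalar product of this vector with $y-y'$ is at least $-a\ell|y-y'|^2$. Now project the vector in the statement on the direction of $y-y'$.
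\end{proof}

\begin{lemma}[Sharing the displacements]\label{lem:cells}
Let $y_1,\dots,y_m$ be distinct points and let $a>0$. There are nonempty compact convex sets $P(y)\subset B_a$, $y\in\R^3$, such that $|P(y_i)|=|B_a|/m$ for each $i$, and
\[
(p-p')\cdot(y-y')\ge0\qquad\text{whenever } p\in P(y),\ p'\in P(y').
\]
\end{lemma}

\begin{proof}
By the existence theorem of semi-discrete optimal transport \cite{AHA}, there are $w_1,\dots,w_m\in\R$ such that the $m$ cells
\[
C_i=\{p\in B_a:\ p\cdot y_i-w_i\ge p\cdot y_j-w_j\text{ for all }j\}
\]
all have volume $|B_a|/m$. Put $\varphi(p)=\max_i(p\cdot y_i-w_i)$, and let $P(y)$ be the set of maximizers on $B_a$ of the concave function $p\mapsto p\cdot y-\varphi(p)$. Then $P(y_i)=C_i$. Adding the inequalities that express the maximality of $p$ and of $p'$ gives the monotonicity.
\end{proof}

The next lemma is the only place where the curvature of the balls is exploited.

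\begin{lemma}[Room in a convex set]\label{lem:cap}
Let $Y$ be a union of two packings and let $K$ be a compact convex set with $\dist(K,Y)\ge1$. If $\delta\le\delta_*$ and $|K|\ge3000\,\delta^2$, then some $z\in K$ satisfies $\dist(z,Y)\ge1+\delta$.
\end{lemma}

\begin{proof}
For each $y\in Y$, the convex set $K$ lies in a half-space at distance at least $1$ from $y$. Hence $\{z\in K:|z-y|<1+\delta\}$ lies in a cap of height $\delta$ of a ball of radius $1+\delta$. This cap has volume at most $4\delta^2$ and diameter at most $3\sqrt\delta$.

A ball of radius $3$ contains at most $7^3$ points of a packing, so a set of diameter at most $1$ meets at most $686$ of these caps. If $K$ has diameter at most $1$, the caps cover a part of $K$ of volume at most $2744\,\delta^2<|K|$. Otherwise $K$ contains a segment of length $1$, and the caps cover a part of it of length at most $2058\sqrt\delta<1$.
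\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}

We move $\omega$ and $\eta$ simultaneously, labeling the balls by their initial positions $x\in Z:=\omega\cup\eta$. Two distinct labels are \emph{partners} if both belong to $\omega$ or both belong to $\eta$. A placement $y=(y_x)_{x\in Z}$ is \emph{admissible} if $|y_x-y_{x'}|>1$ for all partners. The gap of $x$ in $y$ is the distance from $y_x$ to its nearest partner, minus $1$.

We call $y$ \emph{reachable} if it is joined to the identity by a path of admissible placements along which finitely many labels move. Such a path restricts to a finite motion of $\omega$ and to one of $\eta$.

\begin{lemma}\label{lem:iter}
For each $k=J,J-1,\dots,0$ there is a reachable placement $y$ such that
\begin{enumerate}
\item[(a)] $|y_x-y_{x'}|\ge(1-\delta_k/300)\,|x-x'|$ for all $x,x'\in Z$;
\item[(b)] $|y_x-x|\le\delta_kR_k/300$ for all $x\in Z$;
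\item[(c)] every label $x\in B_{R_k}$ has gap at least $\delta_k/2$ in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_k$ be the set of labels in $B_{R_k}$ whose gap in the identity placement is less than $\delta_k$. By hypothesis,
\begin{equation}\label{eq:Tk}
\#T_k\le n_\omega(R_k,\delta_k)+n_\eta(R_k,\delta_k)\le s_*\delta_kR_k^3 .
\end{equation}
In particular $T_J$ is empty, so the identity works for $k=J$.

Suppose that $y$ satisfies (a)--(c) at level $k+1$. By (a), the points $y_x$ are distinct. Let
\[
a=\frac{\delta_{k+1}R_k}{4}=\frac{\delta_kR_k}{400},
\]
and apply Lemma~\ref{lem:cells} to the points $y_x$, $x\in T_k$. If $T_k$ is empty, take $P\equiv\{0\}$. Let $\chi$ be a $1/R_k$-Lipschitz cutoff equal to $1$ on $B_{2R_k}$ and to $0$ outside $B_{3R_k}$. For any selection $p_x\in P(y_x)$, $x\in Z$, consider
\begin{equation}\label{eq:move}
y_x(t)=y_x+t\chi(y_x)p_x,\qquad t\in[0,1].
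\end{equation}

By Lemma~\ref{lem:mono}, all distances along this path are at least $1-\delta_{k+1}/4$ times their initial values. By (b), every label that moves lies in $B_{4R_k}=B_{R_{k+1}}$, so by (c) its initial gap is at least $\delta_{k+1}/2$. Since $(1-\delta_{k+1}/4)(1+\delta_{k+1}/2)>1$, the path is admissible. Moreover $y(1)$ satisfies (a) and (b) at level $k$, because
\[
\frac{\delta_{k+1}}{300}+\frac{\delta_k}{400}\le\frac{\delta_k}{300},
\qquad
\frac{\delta_{k+1}R_{k+1}}{300}+\frac{\delta_kR_k}{400}\le\frac{\delta_kR_k}{300}.
\]
All of this holds for \emph{every} selection, and we now choose one that also gives (c).

Start from an arbitrary selection and revise the vectors $p_x$, $x\in T_k$, one at a time. For such a label, (b) gives $\chi(y_x)=1$. As $p_x$ varies, the endpoint $y_x(1)$ therefore ranges over the convex set $K=y_x+P(y_x)$. By \eqref{eq:Tk},
\[
|K|\ge\frac{4\,(\delta_kR_k/400)^3}{s_*\delta_kR_k^3}\ge3000\,\delta_k^2 .
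\]
Let $Y$ be the set of current endpoints of the partners of $x$. Since every selection is admissible, $Y$ is a union of two packings and $\dist(K,Y)\ge1$. By Lemma~\ref{lem:cap} we can choose $p_x$ with $\dist(y_x(1),Y)\ge1+\delta_k$.

Consider two partners, at least one of which is in $T_k$. Their distance is at least $1+\delta_k$ after the last revision that involves either of them. Thus all labels in $T_k$ end with gap at least $\delta_k$. A label in $B_{R_k}\setminus T_k$ has gap at least $\delta_k$ in the identity placement. By (a), its gap in $y(1)$ is at least $(1+\delta_k)(1-\delta_k/300)-1\ge\delta_k/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $y$ be the placement of Lemma~\ref{lem:iter} for $k=0$, and set $\varrho=\delta R/100\ge2r\ge4$. We first dilate $B_\varrho$ by a factor $10$.

Let $p_x$ be $9$ times the projection of $y_x$ onto $B_\varrho$; this is a monotone function of $y_x$. Let $\chi$ be a $2/R$-Lipschitz cutoff equal to $1$ on $B_{R/4}$ and to $0$ outside $B_{3R/4}$, and move the balls by \eqref{eq:move}. By (b), only labels in $B_R$ move. Lemma~\ref{lem:mono} applies with $a\ell=18\varrho/R<\delta/4$, so the path is admissible by (c).

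Points of $B_\varrho$ have now been multiplied by $10$, and all the other points have norm at least $10\varrho$. Let $A$ and $A'$ be the new positions of the labels in $\omega\setminus\eta$ and in $\eta\setminus\omega$. By (b), they have norm at most
\[
10\Big(r+\frac{\delta R}{300}\Big)\le\frac{25}{3}\varrho\le10\varrho-6 .
\]
Let $A_0$ be the new positions of those common labels that were in $B_\varrho$. Each of the sets $A_0\cup A$ and $A_0\cup A'$ is $10$-separated. It remains to carry the balls at $A$ to $A'$ while the common balls stay fixed.

If a point of $A$ is at distance less than $3$ from a point of $A'$, move the ball along the segment between them. Such pairs are disjoint, and the moving ball stays at distance at least $6$ from all others. After these moves, the points of $A_0$, of $A'$ and of the rest of $A$ are at mutual distance at least $3$. Move the remaining balls one by one to the vacant points of $A'$. Each follows a segment, with a detour along the sphere of radius $1.4$ about any center that is closer than $1.4$ to the segment. These spheres are disjoint and the path stays in $B_{10\varrho-3}$, so the motion is admissible.
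\end{proof}

\section{States with finite pressure}\label{sec:states}

Throughout this section $\mu$ is locally uniform and $\Pi(\mu)<\infty$. By \eqref{eq:Pi}, almost every packing is loose. The letter $C$ denotes universal constants.

\subsection{Conditional laws}

\begin{lemma}\label{lem:cond}
Let $\Lambda$ be an open cube. Conditionally on $\xi=\omega\setminus\Lambda$ and on $n=\#(\omega\cap\Lambda)$, the centers in $\Lambda$ have a symmetric density that is constant on each connected component of $\Omega_n(\Lambda,\xi)$.
\end{lemma}

\begin{proof}
Let $\nu_\xi$ be the conditional law of the centers, listed in random order. It is carried by the open set $\Omega_n(\Lambda,\xi)$. Take open balls $D_1,\dots,D_n$ whose closures lie in $\Lambda$ at mutual distance greater than $1$, and functions $\psi_j\in C_c^\infty(D_j)$. Let $h(\xi)$ be bounded and vanish unless $\dist(\xi,\overline{D_j})>1$ for all $j$.

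Define $G(\omega)=h(\omega\setminus\Lambda)\prod_{j\ge2}\psi_j(x_j)$ if $\omega\cap\Lambda=\{x_2,\dots,x_n\}$ with $x_j\in D_j$, and $G(\omega)=0$ otherwise. Apply \eqref{eq:LU} with $\psi=\psi_1$. Since $h$ is arbitrary,
\[
\int\nabla\psi_1(x_1)\prod_{j\ge2}\psi_j(x_j)\,\nu_\xi(\mathrm dx)=0
\]
for almost every $\xi$ such that $\prod_j\overline{D_j}\subset\Omega_n(\Lambda,\xi)$. Using countable dense families of balls and test functions, together with symmetry, we see that the distributional gradient of $\nu_\xi$ vanishes on $\Omega_n(\Lambda,\xi)$.
\end{proof}

\subsection{The size of a cage}

Tile $\R^3$ by open cubes $Q$ of side $1/2$. Each contains at most one center, and almost surely no center lies on a face. If $Q$ contains $x\in\omega$, its \emph{cage} $K_Q$ is the connected component of $x$ in
\[
\{z\in Q:\ \dist(z,\omega\setminus\{x\})>1\}.
\]
Let $m_Q>0$ be the largest number for which
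\[
K_Q^+:=\{z\in K_Q:\ \dist(z,\partial K_Q)>m_Q\}
\]
has volume $|K_Q|/2$. It exists because the level sets of the distance are null. If $Q$ is empty, we set $m_Q=\infty$. These objects depend only on the centers within distance $1$ of $Q$.

\begin{lemma}\label{lem:median}
We have $\E_\mu[1/m_Q]<\infty$.
\end{lemma}

\begin{proof}
Write $d=\dist(\cdot,\partial K_Q)$. Lemma~\ref{lem:normal} provides a function $H\ge0$ on $\partial K_Q$ such that, for $0<t\le m_Q$,
\[
\tfrac12|K_Q|=|K_Q\cap\{d<m_Q\}|\le4\int\min(m_Q,H)\,\mathrm db
\le\frac{4m_Q}t\int\min(t,H)\,\mathrm db\le\frac{4m_Q}{t}\,|K_Q\cap\{d<t\}| .
\]
By Lemma~\ref{lem:cond}, given the other balls and the cage, the center $x\in Q$ is uniform in $K_Q$. Therefore
\[
\frac t8\,\E_\mu\big[m_Q^{-1};\,m_Q\ge t\big]\le\mu\big(Q\text{ contains a center $x$ with }d(x)<t\big).
\]
If $d(x)<t$, then either $g(x,\omega)<t$ or $x$ is within distance $t$ of $\partial Q$. By translation invariance, the second event has probability at most $Ct$. Dividing by $t$ and taking the lower limit as $t\to0$ gives $\E_\mu[1/m_Q]\le8(\Pi(\mu)+C)$.
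\end{proof}

\subsection{Recentering the balls}\label{sec:recenter}

Even in a Gibbs state, a fraction of order $\delta$ of the balls have gap less than $\delta$, so Proposition~\ref{prop:det} cannot be applied to $\omega$ directly. Most of these balls, however, have room on their other side.

Color the cubes periodically with $64$ colors, so that two cubes of the same color are at distance at least $3/2$. Starting from $\omega^0=\omega$, perform rounds $c=1,\dots,64$. In round $c$, independently for each occupied cube $Q$ of color $c$, move its center to a uniform point of $K_Q^+(\omega^{c-1})$. A move in one cube does not change the cages in the other cubes of the same color, so the result $\omega^c$ is a loose packing. We realize the choices as measurable functions of the cages and of independent uniform variables $(U_Q)$, and we put $\omega'=\omega^{64}$.

\begin{proposition}\label{prop:sparse}
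Almost surely,
\begin{equation}\label{eq:sparse}
\liminf_{j\to\infty}\ \liminf_{R\to\infty,\ R\in\N}\ S_{\omega'}(R,1/j)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal T_c$ be the Markov operator of round $c$, and let $\Phi\ge0$ depend only on the centers in $n$ given cubes. Resampling a center uniformly in its whole cage preserves $\mu$, by Lemma~\ref{lem:cond}. The uniform law on $K_Q^+$ is at most twice the uniform law on $K_Q$. Hence $\E_\mu\mathcal T_c\Phi\le2^n\E_\mu\Phi$. Since $\mathcal T_c\Phi$ depends on at most $Cn$ cubes, iteration gives
\begin{equation}\label{eq:dom}
\E\,\Phi(\omega^c)=\E_\mu\mathcal T_1\cdots\mathcal T_c\Phi\le C(n)\,\E_\mu\Phi,\qquad c=0,\dots,64 .
\end{equation}

Let $\delta<1/2$ and suppose that two centers of $\omega'$ are at distance less than $1+\delta$. Their cubes have different colors; let $Q$ be the one with the later color $c$. After round $c$, the center in $Q$ has gap greater than $m_Q(\omega^{c-1})$, and neither of the two balls moves again. Thus $m_Q(\omega^{c-1})<\delta$. Each cube is charged in this way by a bounded number of pairs. Applying \eqref{eq:dom} to the indicator of $\{m_Q<\delta\}$, we obtain
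\[
\E\,n_{\omega'}(R,\delta)\le CR^3\,\mu(m_Q<\delta),\qquad R\ge1 .
\]
We insert this in \eqref{eq:S} and sum a geometric series:
\[
\E\,S_{\omega'}(R,\delta)\le C\,\E_\mu\sum_{k\ge0:\ \delta_k>m_Q}\frac1{\delta_k}\le C\,\E_\mu\big[m_Q^{-1};\,m_Q<\delta\big].
\]
The right-hand side does not depend on $R$, and it tends to $0$ with $\delta$ by Lemma~\ref{lem:median}. Two applications of Fatou's lemma give \eqref{eq:sparse}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of (i)]
For almost every $\omega$ we can fix values of $(U_Q)$ for which \eqref{eq:sparse} holds. Let $\eta$ be as in the statement, and choose $r\ge2$ such that $\omega$ and $\eta$ agree outside $B_r$.

For $M\le\infty$, run the procedure of Section~\ref{sec:recenter} on $\omega$ and on $\eta$, but only in the cubes whose midpoints have norm in $[r+3,M]$. Call the results $\omega_M$ and $\eta_M$. The cages involved do not depend on the centers in $B_r$, so the same moves are made in both packings. In particular $\omega_M\setminus\eta_M=\omega\setminus\eta$ and $\eta_M\setminus\omega_M=\eta\setminus\omega$. Cages are open and connected, so
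\begin{equation}\label{eq:trunc}
\omega\sim\omega_M\quad\text{and}\quad\eta\sim\eta_M\qquad\text{for }M<\infty .
\end{equation}

The procedure has a finite range of dependence. Hence $\omega_\infty$ and $\eta_\infty$ are loose packings that agree with $\omega'$ outside a bounded set. Let $n_0$ bound the number of their centers within distance $2$ of this set, and let $\gamma>0$ be a lower bound for the gaps of these centers. For $\delta<1$,
\[
\max\{S_{\omega_\infty}(R,\delta),\,S_{\eta_\infty}(R,\delta)\}
\le S_{\omega'}(R,\delta)+\sum_{k:\ \delta_k>\gamma}\frac{n_0}{\delta_kR^3}
\le S_{\omega'}(R,\delta)+\frac{2n_0}{\gamma R^3}.
\]
By \eqref{eq:sparse}, we can choose $\delta\le\delta_*$ and then $R\ge200r/\delta$ so that the right-hand side is at most $s_*/2$.

The sum \eqref{eq:S} involves only a bounded region. For large finite $M$, the packings $\omega_M$ and $\eta_M$ agree in that region with $\omega_\infty$ and $\eta_\infty$. Proposition~\ref{prop:det} then gives $\omega_M\sim\eta_M$, and \eqref{eq:trunc} gives $\omega\sim\eta$.
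\end{proof}

\begin{proof}[Proof of (ii)]
Fix an open cube $\Lambda$, and open cubes $\Lambda_j\supset\Lambda$ that increase to $\R^3$. Let $h$ and $h_j$ be the conditional densities in $\Lambda$ and $\Lambda_j$ given by Lemma~\ref{lem:cond}. Conditioning $h_j$ further on the centers in $\Lambda_j\setminus\Lambda$ yields $h$. Thus, for almost every $\omega$ and all $j$, there is $c_j(\omega)>0$ with
\begin{equation}\label{eq:consist}
h(z)=c_j(\omega)\,h_j\big(z,\ \omega\cap(\Lambda_j\setminus\Lambda)\big),\qquad z\in\Omega_n(\Lambda,\omega\setminus\Lambda).
\end{equation}
This holds for every $z$, and not only almost everywhere, because both sides are locally constant.

Suppose that $\omega$ also satisfies (i), and take any such $z$. A finite motion joins $\omega$ to the packing in which $\omega\cap\Lambda$ is replaced by $z$. For large $j$ the moving balls stay in $\Lambda_j$, so $h_j$ is constant along the motion. By \eqref{eq:consist} and symmetry, $h(z)=h(\omega\cap\Lambda)$. Hence $h$ is constant.
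\end{proof}

\section{Large number of particles}\label{sec:N}

Theorems~\ref{thm:comp} and~\ref{thm:brown} both follow from the next statement. In this section, constants may depend on the data but not on $N$ or $\delta$.

\begin{proposition}[Passage to the limit]\label{prop:limit}
Let $f_N\in W^{1,1}(\Omega_N)$ be probability densities such that
\begin{align}
\lim_{N\to\infty}\ L^{-3}\sum_{i=1}^N\int_{\Omega_N}|\nabla_{x_i}f_N|&=0,\label{eq:H1}\\
\limsup_{N\to\infty}\ L^{-3}\int_{\Omega_N}\#\{i:\ g(x_i,\mathbf x)<\delta\}\,f_N&\le C\delta\qquad\text{for all }\delta\in(0,1).\label{eq:H2}
\end{align}
Then every local limit $\mu$ is canonical Gibbs.
\end{proposition}

\begin{proof}
The average over $z\in LU$ makes $\mu$ translation invariant. The counting function in \eqref{eq:Pi} is lower semicontinuous on $\X$, so \eqref{eq:H2} gives $\Pi(\mu)<\infty$.

Let $B,\psi,G$ be as in Definition~\ref{def:states}, and assume first that $G$ is continuous and depends on a bounded region. The sum in \eqref{eq:LU} is then a continuous function on $\X$. In the finite system, consider its $i$th term. Whenever the factor $G$ is nonzero, the center $x_i$ can range over all of $z+B$ without overlap. We may therefore integrate by parts in $x_i$ with no boundary term. After averaging over $z$, the expectation of the sum is at most
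\[
\frac{\|\psi\|_{L^1}\|G\|_\infty}{L^3|U|}\sum_{i=1}^N\int_{\Omega_N}|\nabla_{x_i}f_N|
\]
in absolute value, and this tends to $0$ by \eqref{eq:H1}.

The left-hand side of \eqref{eq:LU} is the integral of $G$ against a finite vector measure on $\X$. We have shown that this measure vanishes on the open set $\{\dist(\omega,\overline B)>1\}$. Hence $\mu$ is locally uniform, and Theorem~\ref{thm:main} applies.
\end{proof}

To verify \eqref{eq:H2}, we use the inequality
\begin{equation}\label{eq:layer}
\int_{\Omega_N}\#\{i:\ g(x_i,\mathbf x)<\delta\}\,f\le4\delta\Big(\sqrt2\int_{\partial\Omega_N}f\,\mathrm dS+\sum_{i=1}^N\int_{\Omega_N}|\nabla_{x_i}f|\Big).
\end{equation}
Suppose first that $f\ge0$ is smooth up to the boundary, or locally constant. Fix all centers except $x_i$, and use the coordinates of Lemma~\ref{lem:normal} for $x_i$. Along each normal segment we have $f(b+h\nu)\le f(b)+\int_0^h|\nabla_{x_i}f|$. Integrating in $h$ and $b$ gives
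\[
\int_{\{g(x_i,\mathbf x)<\delta\}}f\,\mathrm dx_i\le4\delta\int f\,\mathrm db+4\delta\int|\nabla_{x_i}f|\,\mathrm dx_i .
\]
On $\{|x_i-x_j|=1\}$ the surface measure is $\mathrm dS=\sqrt2\,\mathrm db\prod_{l\ne i}\mathrm dx_l$, and this surface is counted twice in the sum over $i$. This proves \eqref{eq:layer} for such $f$.

For balls in $\R^3$, the vector field $\mathbf x$ points strictly into $\Omega_N$ across each of these surfaces, so $\Omega_N$ is locally a Lipschitz domain. In that case \eqref{eq:layer} extends to nonnegative $f\in W^{1,1}(\Omega_N)$ by approximation.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The density $f_N=\mathbf 1_{\mathcal C_N}/|\mathcal C_N|$ has zero gradient in $\Omega_N$, which gives \eqref{eq:H1}. Inequality \eqref{eq:layer} and assumption \eqref{eq:rate} give \eqref{eq:H2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brown}]
Let $f_N$ be the time-averaged density, and write $\pi_N$ also for the density of the reversible measure. Along the reflected diffusion, the relative entropy decreases, and its initial value bounds the time integral of the relative Fisher information. Both functionals are convex, so
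\begin{equation}\label{eq:HI}
\int f_N\log\frac{f_N}{\pi_N}\le CN,\qquad
\int\Big|\nabla\log\frac{f_N}{\pi_N}\Big|^2f_N\le\frac{CN}{L^2}.
\end{equation}

We next bound the second moment. Choose $N$ unit cubes in $B_{CL}$ at mutual distance greater than $1$. Placing one center in each shows that the normalizing constant of $\pi_N$ is at least $N!\,e^{-CN}$. Since $V\ge c|x|^2$ and $L^3=N$,
\[
\int\exp\Big(\frac{c\,|\mathbf x|^2}{2L^2}\Big)\mathrm d\pi_N\le\frac{(CL^3)^N}{N!\,e^{-CN}}\le e^{CN}.
\]
The entropy inequality now gives $\int|\mathbf x|^2f_N\le CNL^2$. Since $|\nabla V(x)|\le C(1+|x|)$, this bound and \eqref{eq:HI} imply
\[
I_N:=\int_{\Omega_N}\frac{|\nabla f_N|^2}{f_N}\le\frac{CN}{L^2}.
\]
By the Cauchy--Schwarz inequality, $\sum_i\int|\nabla_{x_i}f_N|\le\sqrt{NI_N}\le CN/L$. This proves \eqref{eq:H1}.

Finally, the outward normal component of the field $\mathbf x$ equals $-1/\sqrt2$ almost everywhere on $\partial\Omega_N$. The divergence theorem, applied to $\mathbf xf_N$ with a cutoff at infinity, gives
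\[
\frac1{\sqrt2}\int_{\partial\Omega_N}f_N\,\mathrm dS=-3N-\int_{\Omega_N}\mathbf x\cdot\nabla f_N\le\Big(I_N\int|\mathbf x|^2f_N\Big)^{1/2}\le CN .
\]
Together with \eqref{eq:layer}, this proves \eqref{eq:H2}.
\end{proof}

\appendix

\section{Normal coordinates}\label{sec:app}

\begin{lemma}\label{lem:normal}
Let $F\subset\R^3$ be a locally finite union of closed unit balls and closed half-spaces. Let $K$ be a union of components of $\R^3\setminus F$, and put $d=\dist(\cdot,F)$. There is a measurable function $H:\partial K\to[0,\infty]$ such that, for $t\le1$ and measurable $\phi\ge0$,
\[
\int_{K\cap\{d<t\}}\phi\,\mathrm dz=\int_{\partial K}\int_0^{\min(t,H(b))}\phi(b+h\nu(b))\,\mathcal J(b,h)\,\mathrm dh\,\mathrm db,\qquad1\le\mathcal J\le4 .
\]
Here $\mathrm db$ is surface measure and $\nu$ is the unit normal pointing into $K$.
\end{lemma}

\begin{proof}
The points outside $F$ that are equidistant from two distinct pieces of $F$ form a null set. Every other $z\in K$ has a unique nearest point $b\in F$, which lies on a single piece, and $z=b+d(z)\nu(b)$. All points of the segment $(b,z]$ belong to $K$ and have the same nearest point. Let $H(b)$ be the supremum of the values $d(z)$ obtained in this way, or $0$ if there are none. The map $(b,h)\mapsto b+h\nu(b)$ is injective on $\{0<h<H(b)\}$ and covers $K$ up to a null set. Its Jacobian is $1$ over a plane and $(1+h)^2$ over a unit sphere.
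\end{proof}

\end{document}
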